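\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ch}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Cauchy determinants, currents and R\'enyi entropies]
{Cauchy determinants, random currents and R\'enyi mutual information
in the critical Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the law of the spins obtained by measuring the ground state of the
critical transverse field Ising chain. For every real index $n>1$ we prove
St\'ephan's conjecture that the R\'enyi mutual information of two
complementary arcs grows like $n/(8(n-1))$ times the logarithm of the chord
length. We also show that the constant term converges, find the entropy of
any number of arcs, and obtain the logarithmic terms for the open chain.
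The main tool is an identity for the sine of an averaged spin flip, which
comes from a rank one perturbation of a Cauchy determinant.
\end{abstract}

\maketitle

\section{Introduction}
The {\it critical Ising chain} on $L$ sites has the Hamiltonian
\begin{equation}
-\sum_j\sigma^x_j\sigma^x_{j+1}-\sum_{j=1}^L\sigma^z_j ,
\end{equation}
where the first sum runs over $L$ bonds for the {\it ring} and over $L-1$
bonds for the {\it open chain}. Let us recall what the free fermion solution
gives, \cite{LSM}, \cite{Pf}. The ground state is unique and invariant under
$\sigma^x\to-\sigma^x$. Its correlation functions are
\begin{equation}\label{wick}
\Big\langle\prod_{j\in B}\sigma^z_j\Big\rangle=\det(G_{jk})_{j,k\in B},
\qquad
\Big\langle\prod_{j\in B}\sigma^x_j\sigma^x_{j+1}\Big\rangle
=\det(-G_{j,k+1})_{j,k\in B},
\end{equation}
with a real orthogonal $L\times L$ matrix $G$. For the ring,
\begin{equation}\label{Gring}
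G_{jk}=\frac1{L\sin(\pi(j-k+\frac12)/L)},
\end{equation}
and for the open chain, with $M=2L+1$,
\begin{equation}\label{Gopen}
G_{jk}=\frac1{M\sin(\pi(j-k+\frac12)/M)}+\frac1{M\sin(\pi(j+k-\frac12)/M)}.
\end{equation}

Suppose that we measure $\sigma^z_j$ (the {\it $z$-basis}) or $\sigma^x_j$
(the {\it $x$-basis}) at all sites of a set $S$, and let $p_S$ be the law of
the outcome. Its {\it R\'enyi entropy} is
\begin{equation}
H_n(S)=\frac1{1-n}\log\sum_X p_S(X)^n ,
\end{equation}
and the {\it R\'enyi mutual information} is
\begin{equation}
I_n(\ell,L)=H_n([1,\ell])+H_n([\ell+1,L])-H_n([1,L]).
\end{equation}
Each $p_S(X)$ is explicit, but the sum has exponentially many terms. In
contrast to the entanglement entropy, it does not reduce to the spectrum of
one matrix. Write $\ch rL=\frac L\pi|\sin\frac{\pi r}L|$ for the chord length.
St\'ephan, \cite{S1}, \cite{S2}, conjectured that on the ring
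\begin{equation}\label{conj}
I_n(\ell,L)=\frac{\mathsf c}4\,\frac n{n-1}\log\ch\ell L+O(1)
\qquad\text{for every real } n>1,
\end{equation}
where $\mathsf c=\frac12$ is the central charge. Half of this is expected for
the open chain. The prediction assumes that the measure proportional to
$p_S^n$ is ordered as soon as $n$ exceeds $1$. This is natural for large $n$,
and the difficulty is to go all the way down to $1$. The numerical tests in
\cite{AR} are clear only for $n$ larger than about $2$.

In this paper we prove (\ref{conj}) in both bases and for all real $n>1$.
Section 2 describes the measures by systems of intervals on the line. Such a
system has two descriptions, one as a Cauchy determinant and one as the set of
sources of a Poisson collection of long edges. In section 3 we use the first
to show that an average of many spin flips is small in $\ell^n$, and the
second to remove the long edges. This gives (\ref{conj}) and the results for
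the open chain, theorem \ref{thmA}. In section 4 we add a renewal argument.
It replaces $O(1)$ in (\ref{conj}) by a constant plus $o(1)$, so that the
dependence on $\ell/L$ is really determined, and it gives the entropy of
several arcs, theorem \ref{thmB}. Our argument needs the strict convexity of
$\ell^n$ and says nothing for $n\le1$. In particular it does not explain the
value $0.48016\ldots$, found numerically in \cite{S2}, which takes the place
of $\mathsf cn/(n-1)$ at $n=1$.

The transition at $n=1$ was observed in \cite{SMP}, and logarithmic terms for
the open chain were discussed in \cite{ZBM}. When $2n$ is an integer and $S$
is the whole chain, $p_S^n$ describes the binding of an Ising ``book'' with
$2n$ pages. Duminil-Copin, Garban and Tassion, \cite{DGT}, proved long range
order for sufficiently many pages, and for three pages if the couplings on the
binding are made large. The point $n=1$ is the subject of the recent papers
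\cite{KMV} and \cite{R2}. The closest work is Rajabpour's lattice analysis of
the boundary phase on the ring, \cite{R1}, which starts from the Walsh
transform of the determinantal formula. We claim no novelty for the
description of the ring in section 2. We have seen only part of \cite{R1}, and
cases of (\ref{conj}) may be contained there, but we know of no earlier proof
that covers all real $n>1$. We also use the switching lemma, \cite{GHS},
\cite{Ai}, and a theorem on entrywise powers of matrices, \cite{DMS}, which is
related to Kingman's theorem on powers of renewal sequences, \cite{Ki}.

\section{Interval systems}
\subsection{Currents}
Fix a real number $n>1$. For a function $w$ on the subsets of a finite set $S$
put
\[
\|w\|=\Big(\sum_{X\subseteq S}|w(X)|^n\Big)^{1/n},\qquad
\tau_Bw(X)=w(X\triangle B),
\]
and write $\tau_j=\tau_{\{j\}}$. The $\tau_B$ are commuting isometries which
preserve positivity. An {\it edge} is a subset of $S$ with one or two elements.
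Given {\it couplings} $J_e\ge0$ on the edges, set
\begin{equation}\label{wJ}
w_J=\exp\Big(\sum_eJ_e\tau_e\Big)\delta_\emptyset,\qquad \Theta=\sum_eJ_e .
\end{equation}
A {\it current} $\omega$ is a multiset of edges. It has the weight
$\prod_eJ_e^{\omega_e}/\omega_e!$, and $\partial\omega$ is the set of sites
which it covers an odd number of times. Then $w_J(X)$ is the total weight of
the currents with $\partial\omega=X$. Thus $e^{-\Theta}w_J$ is a probability
measure, and
\begin{equation}\label{fourier}
\sum_X(-1)^{|X\cap B|}e^{-\Theta}w_J(X)=\exp\Big(-2\sum_{|e\cap B|=1}J_e\Big).
\end{equation}

Let $0\le J'\le J$ and $D=\sum_e(J_e-J'_e)\tau_e$. Then $w_J=e^Dw_{J'}$. The
Taylor coefficients of $e^t-1$ are at most those of $te^t$, and therefore
\begin{equation}\label{remove}
0\le w_J-w_{J'}\le Dw_J,\qquad \|w_J\|\le e^{\sum_e(J_e-J_e')}\|w_{J'}\|.
\end{equation}
From $e^{J_e\tau_e}=\cosh J_e+\tau_e\sinh J_e$ we also get
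\begin{equation}\label{finite}
\tau_ew_J\le\coth(J_e)\,w_J .
\end{equation}

\subsection{The Cauchy determinant}
An {\it interval system} consists of intervals $I_j=[x_j,y_j]$ with
$x_1<y_1<\dots<x_N<y_N$. It has no couplings on single sites, and for $j<k$
\begin{equation}\label{J}
J_{jk}=\frac14\int_{I_j}\int_{I_k}\frac{ds\,dt}{(s-t)^2}
=\frac14\log\frac{(x_k-x_j)(y_k-y_j)}{(x_k-y_j)(y_k-x_j)} .
\end{equation}
Let $p=e^{-\Theta}w_J$, which vanishes on sets of odd size. By
(\ref{fourier}), the law of $X\cap S$ under $p$ is
\begin{equation}\label{marg}
p_S=e^{-\Theta(S)}w_S .
\end{equation}
Here $w_S$ has the couplings $J_{jk}$ and $J_j=\sum_{k\notin S}J_{jk}$ on $S$,
and $\Theta(S)$ is the sum of $J_{jk}$ over the pairs which meet $S$.

Put $Q(z)=\prod_j(z-x_j)/(z-y_j)$ and define $a_j,b_j>0$ by
\begin{align*}
a_j^2&=-\frac1{Q'(x_j)}=(y_j-x_j)\prod_{k\ne j}\frac{x_j-y_k}{x_j-x_k},\\
b_j^2&=\operatorname{Res}_{y_j}Q=(y_j-x_j)\prod_{k\ne j}\frac{y_j-x_k}{y_j-y_k}.
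\end{align*}
Set $O_{jk}=b_ja_k/(y_j-x_k)$. For $v\in\mathbb R^N$ let
$f_v(z)=\sum_ka_kv_k/(z-x_k)$, so that $(Ov)_j=b_jf_v(y_j)$. Partial fractions
give
\begin{align}
Q(z)f_v(z)&=\sum_j\frac{b_j(Ov)_j}{z-y_j},\label{pf1}\\
Q(z)f_v(z)f_{v'}(z)&=\sum_j\Big(\frac{(Ov)_j(Ov')_j}{z-y_j}
-\frac{v_jv'_j}{z-x_j}\Big).\label{pf2}
\end{align}
To a set $X$ we associate the diagonal matrix $\sigma$ with $\sigma_j=-1$ for
$j\in X$ and $\sigma_j=1$ otherwise.

\begin{lemma}\label{cauchy}
The matrix $O$ is orthogonal. It is the only orthogonal matrix with entries
$b'_ja'_k/(y_j-x_k)$, where $a'_k,b'_j>0$. Its principal minors are the
numbers (\ref{fourier}), and
\begin{equation}\label{det}
p(X)=2^{-N}\det(1+\sigma O).
\end{equation}
\end{lemma}
\begin{proof}
The left side of (\ref{pf2}) decays like $z^{-2}$, so the residues add up to
zero. This is the orthogonality. If $D_1OD_2$ is orthogonal with positive
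diagonal $D_1,D_2$, then $OD_2^2=D_1^{-2}O$. No entry of $O$ vanishes, so
$D_2=D_1^{-1}$ is a scalar. The definitions give
$O_{jj}=\exp(-2\sum_{k\neq j}J_{jk})$, and by Cauchy's formula
\[
\det(O_{jk})_{j,k\in B}=\prod_{j\in B}O_{jj}\prod_{j<k\text{ in }B}e^{4J_{jk}}
=\exp\Big(-2\sum_{j\in B,\,k\notin B}J_{jk}\Big).
\]
Fourier inversion gives (\ref{det}).
\end{proof}

The formula for $O_{jj}$ also shows that
\begin{equation}\label{Theta}
\Theta(S)=-\frac14\sum_{j\in S}\log O_{jj}+\frac12\sum_{j\in S,\,k\notin S}J_{jk}.
\end{equation}

\subsection{Four models}\label{models}
We need the following interval systems.

(a) {\it The flat model} has $I_j=[j,j+\frac12]$, $1\le j\le\ell$. The coupling
at distance $r$ is $J^0(r)=-\frac14\log(1-\frac1{4r^2})$. We write $u_\ell$
for the function (\ref{wJ}) of this model, and $Z_\ell=\|u_\ell\|^n$.

(b) {\it The ring.} Take any $t_0$ with $t_0+L/2\in\frac34+\mathbb Z$, and
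label the sites by the integers in $(t_0-L/2,t_0+L/2)$. Let $I_j$ be the image
of $[j,j+\frac12]$ under $t\mapsto\tan(\pi(t-t_0)/L)$. Since
$\sin(s-t)=\cos s\cos t\,(\tan s-\tan t)$, lemma \ref{cauchy} shows that
(\ref{Gring}) equals $O$. Hence $p$ is the law of $\{j:\sigma^z_j=-1\}$. As
$-G_{j,k+1}=G_{kj}$, it is also the law of the set of {\it walls}
$\{j:\sigma^x_j\ne\sigma^x_{j+1}\}$.

(c) {\it The open chain in the $z$-basis.} Let $\phi(t)=\sin^2(\pi t/M)$. Then
(\ref{Gopen}) reads
\[
G_{jk}=\frac{2\sin(\pi j/M)\cos(\pi(k-\frac12)/M)}{M(\phi(j)-\phi(k-\frac12))},
\]
so $G=O$ for the intervals $I_j=\phi([j-\frac12,j])$.

(d) {\it The walls of the open chain.} Let
$\psi(t)=1/(\phi(L-\frac14)-\phi(t))$. Take $I_j=\psi([j,j+\frac12])$ for
$1\le j<L$, and an extra interval $I_0=[\psi(L),\psi(\frac12)]$. We have
$\psi(s)-\psi(t)=(\phi(s)-\phi(t))\psi(s)\psi(t)$, and $\psi(L)$ is the only
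negative endpoint. By lemma \ref{cauchy}, $O_{jk}=-G_{k,j+1}$ for $k\ge1$ and
$O_{j0}=G_{L,j+1}$. Thus the walls have the law $p_{[1,L-1]}$.

By the symmetry of the ground state, the $x$-spins on consecutive sites are
given by the walls between them and an independent fair sign. Their entropy is
therefore $\log2$ plus the entropy of these walls.

After a change of variables, $J_{jk}$ is $\frac14\iint\mathcal K(s,t)\,ds\,dt$
over the two parameter intervals of length $\frac12$, where
\begin{equation}\label{kernel}
\mathcal K(s,t)=\begin{cases}
(s-t)^{-2}&\text{in (a)},\\
\ch{s-t}L^{-2}&\text{in (b)},\\
\ch{s-t}M^{-2}-\ch{s+t}M^{-2}&\text{in (c), (d)}.\end{cases}
\end{equation}
For the extra site in (d),
\begin{equation}\label{extra}
J_{0j}=\frac14\Big[\log\frac{\phi(t)-\phi(1/2)}{\phi(L)-\phi(t)}
\Big]_{t=j}^{t=j+1/2}.
\end{equation}

A {\it block} is a set of consecutive sites. The whole ring, cut at one bond,
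counts as a block, and the extra site is never in a block. The $i$-th site of
a block of length $\ell$ has {\it depth} $\min(i,\ell+1-i)$, and $d_j$ denotes
the depth of the site $j$. Let $S$ be a disjoint union of $q$ blocks, possibly
adjacent, of lengths $\ell_1,\dots,\ell_q$. Let $J^0$ be the couplings which
are those of the flat model inside each block and vanish on all other edges.
Thus $w_{J^0}=u_{\ell_1}\otimes\dots\otimes u_{\ell_q}$. The couplings of $w_S$
satisfy
\begin{equation}\label{close}
|J_{jk}-J^0_{jk}|\le\frac C{(d_j+d_k)^2},\qquad J_j\le\frac C{d_j}.
\end{equation}
This follows from (\ref{kernel}) and (\ref{extra}). Indeed, sites in different
blocks are at least $d_j+d_k-1$ apart, we have
$0\le\ch rL^{-2}-r^{-2}\le C(L-r)^{-2}$ for $0<r<L$, and
$\ch{s+t}M\ge c(d_j+d_k)$. Here and below $c,C>0$ are constants which may
depend on $n$ and $q$, but not on any of the lengths.

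\section{The logarithmic terms}
\subsection{Removing the long edges}
Everything in this section rests on the following estimate. Its proof is given
in section \ref{flips}.

\begin{proposition}\label{key}
Let $K\ge1$ and let $\rho\ge4$ be an integer. Consider an interval system,
labelled so that $x_0=0$. Assume that the intervals $I_j$, $|j|\le\rho$, and
the gaps between them have lengths in $[1,K]$, and that $S$ contains all $j$
with $|j|\le\rho$. Then
\begin{equation}
\Big\|\sum_{|j|\le\sqrt\rho}\tau_jp_S\Big\|\le C\rho^{1/2-\alpha}\|p_S\|,
\end{equation}
where $C$ and $\alpha>0$ depend only on $n$ and $K$.
\end{proposition}

Consider a site of depth at least $d\ge16$ in one of the four models, and let
$\rho=[d/4]$. On the ring choose $t_0$ within distance 1 of this site. Within
distance $\rho+1$ of the site, the map $\chi$ which defines the intervals has
$|\chi''/\chi'|\le C/d$. After an affine change of coordinates, which does not
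affect (\ref{J}), the proposition applies with an absolute constant $K$. The
sites with $d\le d_j<2d$ are covered by $O(\sqrt d)$ windows of radius
$\sqrt\rho$. Hence
\begin{equation}\label{dyadic}
\Big\|\sum_{d\le d_j<2d}\tau_jw\Big\|\le Cd^{1-\alpha}\|w\|
\end{equation}
for $w=w_S$, and this is trivial for $d<16$. By model (a), it also holds for
$w=w_{J^0}$.

Call an edge {\it $m$-deep} if it contains a site of depth larger than $m$.
Let $D_m$ be the sum of $|J_e-J^0_e|\tau_e$ over the $m$-deep edges. We sort
these edges by their deepest site. By (\ref{close}),
\[
D_mw\le\sum_{d=m,2m,4m,\dots}\frac Cd\Big(1+\frac1d\sum_{d_k<2d}\tau_k\Big)
\sum_{d\le d_j<2d}\tau_jw .
\]
The operator in parentheses has norm at most $1+4q$, so (\ref{dyadic}) gives
\begin{equation}\label{deep}
\|D_mw\|\le Cm^{-\alpha}\|w\|\qquad\text{for }w=w_S\text{ and }w=w_{J^0}.
\end{equation}

\begin{lemma}\label{compare}
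There is a $\lambda>0$, depending only on $n$, such that
$c\le\lambda^{-\ell}Z_\ell\le1$. In all four models, if $S$ is a union of $q$
blocks, then $c\le\lambda^{-|S|}\|w_S\|^n\le C$ and
\begin{equation}\label{HTheta}
H_n(S)=\frac{n\Theta(S)-\log\|w_S\|^n}{n-1}
=\frac{n\Theta(S)-|S|\log\lambda}{n-1}+O(1).
\end{equation}
\end{lemma}
\begin{proof}
Fix $m$ so that $Cm^{-\alpha}\le\frac12$ in (\ref{deep}). We lower $J$ to
$J'=\min(J,J^0)$ in two steps. Lowering it on the $m$-deep edges costs at most
half of the norm, by (\ref{remove}) and (\ref{deep}). A bounded number of edges
remain, and they cost a bounded factor, by (\ref{remove}) and (\ref{close}).
So $\|w_S\|$ is comparable with $\|w_{J'}\|$. The same argument applies to
$w_{J^0}$, and therefore $\|w_S\|^n$ is comparable with
$Z_{\ell_1}\cdots Z_{\ell_q}$.

For the flat model cut into two blocks, this and (\ref{remove}) give
$Z_\ell Z_{\ell'}\le Z_{\ell+\ell'}\le CZ_\ell Z_{\ell'}$. Fekete's lemma,
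applied to $Z_\ell$ and to $CZ_\ell$, yields
$C^{-1}\le\lambda^{-\ell}Z_\ell\le1$ with $\lambda=\lim Z_\ell^{1/\ell}$.
Finally, (\ref{HTheta}) follows from (\ref{marg}).
\end{proof}

Set $h_n=(\frac n4\log\frac\pi2-\log\lambda)/(n-1)$.

\begin{theorem}\label{thmA}
Let $n>1$ be real. In both bases, and uniformly in $1\le\ell<L$,
\begin{align}
I_n(\ell,L)&=\frac n{8(n-1)}\log\ch\ell L+O(1)&&\text{for the ring,}
\label{Iring}\\
I_n(\ell,L)&=\frac n{16(n-1)}\log\ch\ell L+O(1)&&\text{for the open chain.}
\label{Iopen}
\end{align}
The entropy of the whole open chain is
\begin{equation}\label{whole}
H_n([1,L])=h_nL+\frac{\beta n}{n-1}\log L+O(1),
\end{equation}
where $\beta=-\frac18$ in the $z$-basis and $\beta=\frac38$ in the $x$-basis.
\end{theorem}
\begin{proof}
For disjoint $S$ and $S'$, the number $\Theta(S)+\Theta(S')-\Theta(S\cup S')$
is the sum of $J_{jk}$ over $S\times S'$. Adding one site to a block changes
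$\Theta$ by $O(1)$, so the walls at the cuts do not matter. By (\ref{HTheta}),
in both bases,
\[
I_n(\ell,L)=\frac n{n-1}\sum_{1\le j\le\ell<k}J_{jk}+O(1).
\]

On the ring we compute a more general sum, which is needed in section 4. Put
$g(r)=\log\ch rL$ for $r\not\equiv0$ and $g(0)=0$. By (\ref{kernel}),
\[
J_{j,j+r}=-\tfrac1{16}\big(g(r+1)-2g(r)+g(r-1)\big)+\epsilon_L(r).
\]
Here $|\epsilon_L(r)|\le Cr^{-4}$ for $1\le|r|\le L/2$, and $\epsilon_L(r)$ has
a limit $\epsilon(r)$ as $L\to\infty$. Let $S$ be the union of the arcs
$(t_{2i-1},t_{2i}]$, with integers $t_1<\dots<t_{2q}<t_1+L$. Summation by parts
in $j$ and $k$ gives
\begin{equation}\label{cut}
\sum_{j\in S,\,k\notin S}J_{jk}
=-\frac18\sum_{i<i'}(-1)^{i+i'}\log\ch{t_{i'}-t_i}L
+\sum_{j\in S,\,k\notin S}\epsilon_L(j-k).
\end{equation}
The last sum contains at most $2qr$ pairs at distance $r$, and exactly $2qr$
if $r$ is less than the lengths of all arcs and gaps. It is therefore bounded,
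and it tends to $2q\sum_{r\ge1}r\epsilon(r)$ when these lengths tend to
infinity. The case $q=1$ proves (\ref{Iring}).

For the open chain $|\nabla\mathcal K|\le C|s-t|^{-3}$. Up to $O(1)$ the sum
of the couplings across the cut is then
\[
\frac1{16}\int_0^\ell\int_{\ell+1}^{M/2}\mathcal K(s,t)\,dt\,ds
=\frac1{16}\log\frac{\phi(\ell+1)(1-\phi(\ell))}{\phi(\ell+1)-\phi(\ell)}
=\frac1{16}\log\ch\ell L+O(1),
\]
which proves (\ref{Iopen}). Finally, regard the open chain as one block. By
(\ref{Gopen}) and (\ref{extra}), up to errors $O(d_j^{-2}+L^{-1})$,
\[
\log O_{jj}=\log\frac2\pi\pm\frac1{4d_j},\qquad J_{0j}=\frac1{4d_j},
\]
with the upper sign in (c) and the lower sign in (d). Since
$\sum_j1/(4d_j)=\frac12\log L+O(1)$, the coefficient of $\log L$ in
(\ref{Theta}) is $-\frac18$ in (c) and $\frac18+\frac14$ in (d). This gives
(\ref{whole}).
\end{proof}

\subsection{Averaged flips}\label{flips}
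Consider any interval system and a point $z$ with $\eta=\im z>0$. The angle
under which $I_j$ is seen from $z$ is
\[
V_j(z)=\int_{I_j}\im\frac1{t-z}\,dt .
\]
Set $A=\sum_jV_j\tau_j$ and $\theta=\sum_jV_j<\pi$. The operator $A$ has norm
at most $\theta$. The determinant (\ref{det}) enters through the next lemma,
whose proof we postpone to the end of the section.

\begin{lemma}\label{sine}
For each $X$ of odd size there is a vector $v=v(X)\in\mathbb R^N$ such that
$Ov=-\sigma v$, $v_j^2=\tau_jp(X)$ for all $j$, and for all $z$
\begin{equation}\label{sin}
\big((\sin A)p\big)(X)=\eta\,|Q(z)|\,|f_v(z)|^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of proposition \ref{key}]
We first sum over the sites outside $S$. On functions of $Y\subseteq S$ let
$\tau_j$ be the identity if $j\notin S$. Then taking marginals commutes with
all $\tau_j$, and hence with $A$. For $Y\subseteq S$ form the vectors
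\[
\mathbf v_j(Y)=(v_j(X))_X,\qquad \mathbf f(z;Y)=(f_{v(X)}(z))_X,
\]
indexed by the odd sets $X$ with $X\cap S=Y$. Put
$T_j=\mathbf v_j\otimes\mathbf v_j$ and $\Phi=Q\,\mathbf f\otimes\mathbf f$.
We write $|\cdot|$ for the Euclidean norm of a tensor, and
$\|\Phi\|^n=\sum_Y|\Phi(z;Y)|^n$. The function $p$ vanishes on odd sets and
$(\sin A)p$ on even sets, so lemma \ref{sine} gives
\begin{equation}\label{tensor}
|T_j|=\tau_jp_S,\qquad \eta|\Phi|=(\sin A)p_S .
\end{equation}
We divide $p_S$, $T_j$ and $\Phi$ by $\|p_S\|$, and so assume that
$\|p_S\|=1$. Define
\[
F(z)=\sum_{|j|\le\rho}T_j\int_{I_j}\frac{dt}{t-z},\qquad
\Psi(z)=\im F(z)=\sum_{|j|\le\rho}V_j(z)T_j .
\]
The scalar products $T_j\cdot T_k=(\mathbf v_j\cdot\mathbf v_k)^2$ are
non-negative, and $\eta|\int_{I_j}(t-z)^{-2}dt|\le V_j$. Therefore, for every
$Y$,
\begin{equation}\label{pointwise}
\eta|F'|\le|\Psi|\le Ap_S .
\end{equation}

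{\it Step 1. The inequalities (\ref{pointwise}) can be reversed in norm.}
For $j\in S$ the sign $\sigma_j$ depends only on $Y$. By (\ref{pf2}), $\Phi$
then has the residues $-T_j$ at $x_j$ and $T_j$ at $y_j$. For $|j|\le\rho$
these are also the residues of $F'$. Hence $\Phi-F'$ is holomorphic in
$|z|<2\rho$. By (\ref{tensor}), (\ref{pointwise}) and reflection,
$\|\Phi-F'\|\le(\sinh\pi+\pi)/|\im z|$. On the circle $|z|=\rho$ we have
$|z^2-\rho^2|=2\rho|\im z|$. The maximum principle for
$(z^2-\rho^2)(\Phi-F')$ now shows that $\|\Phi-F'\|\le C/\rho$ in
\[
\Omega=\{z:\ |z|\le\rho/2,\ \eta\ge1\}.
\]

Let $z\in\Omega$. The segment $[x_{-\rho},y_\rho]$ is seen from $z$ under an
angle of at least $\pi/2$. Since $\eta\ge1$, each interval in this segment and
a neighbouring gap in it are seen under comparable angles. So the gaps
contribute a fixed amount, and $\theta\le\pi-c$. The Taylor series of
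$t/\sin t$ has non-negative coefficients and radius of convergence $\pi$. Thus
\begin{equation}\label{reverse}
\|Ap_S\|\le\frac\theta{\sin\theta}\|(\sin A)p_S\|\le C\eta\|\Phi\|
\le C\eta\|F'\|+C\eta/\rho .
\end{equation}

{\it Step 2. A differential inequality.}
Let $W(z)=\|\Psi(z)\|^n$, so that $W\le\pi^n$. For fixed $Y$ the function
$\Psi$ is harmonic, it vanishes everywhere or nowhere, and
$|\nabla\Psi|=|F'|$. As in the classical Hardy--Stein identity,
\[
\Delta|\Psi|^n=n|\Psi|^{n-2}\big(|\nabla\Psi|^2+(n-2)|\nabla|\Psi||^2\big)
\ge n\min(1,n-1)\,|\Psi|^{n-2}|F'|^2 .
\]
This is where $n>1$ is needed. Put $\xi=\eta|F'|/|\Psi|\in[0,1]$, and let
$\mathbb E$ be the average over $Y$ with weights $|\Psi|^n/W$. Then
\[
\eta^2\Delta W\ge cW\,\mathbb E\xi^2\ge cW(\mathbb E\xi^n)^2,\qquad
\mathbb E\xi^n=(\eta\|F'\|/\|\Psi\|)^n .
\]
By (\ref{pointwise}) and (\ref{reverse}), at each point of $\Omega$ either
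$\eta\|F'\|\ge c\|\Psi\|$ or $\|\Psi\|\le C\eta/\rho$. In the second case we
use only $\Delta W\ge0$. We obtain constants $c_0,C_0>0$ such that
\begin{equation}\label{pde}
\eta^2\Delta W\ge c_0W-C_0\eta/\rho\qquad\text{in }\Omega .
\end{equation}

{\it Step 3. A barrier.}
Choose $\varepsilon\in(0,1]$ with $\varepsilon(1+\varepsilon)\le c_0/2$, and
put
\[
W_1=C_1\big(\eta^{-\varepsilon}+(|z|/\rho)^\varepsilon\big).
\]
Then $\eta^2\Delta W_1\le c_0W_1/2$. If $C_1$ is large, then
$c_0W_1/2\ge C_0\eta/\rho$ in $\Omega$ and $W_1\ge\pi^n$ on $\partial\Omega$.
By (\ref{pde}), $\eta^2\Delta(W-W_1)\ge c_0(W-W_1)$. So $W-W_1$ has no positive
interior maximum, and $W\le W_1$ in $\Omega$.

Take $z=i\sqrt\rho$. Then $W\le2C_1\rho^{-\varepsilon/2}$, and
(\ref{reverse}) and (\ref{pointwise}) give $\|Ap_S\|\le C\rho^{-\alpha}$ with
$\alpha=\varepsilon/(2n)$. At this point $V_j\ge c\rho^{-1/2}$ for
$|j|\le\sqrt\rho$, and the proposition follows.
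\end{proof}

\begin{proof}[Proof of lemma \ref{sine}]
The matrix $U=\sigma O$ is orthogonal, and $\det(1+U)=2^Np(X)=0$. The matrices
$1+U$ and $1+U^T$ have the same kernel. Hence the adjugate of $1+U$ is a real
multiple, possibly zero, of $vv^T$ for some $v$ in this kernel. Changing the
sign of $\sigma_j$ replaces row $j$ of $1+U$ by twice the $j$-th unit vector
minus that row. Thus $\tau_jp(X)=2^{1-N}\operatorname{adj}(1+U)_{jj}$. These
numbers are non-negative, so we can scale $v$ to have
\[
2^{1-N}\operatorname{adj}(1+U)=vv^T .
\]
This gives the first two statements.

The right side of (\ref{det}) is affine in each $\sigma_j$. Multiplying
$\sigma_j$ by $e^{-2iV_j}$ therefore has the same effect as applying
\[
\tfrac12(1+e^{-2iV_j})+\tfrac12(1-e^{-2iV_j})\tau_j=e^{-iV_j}e^{iV_j\tau_j}
\]
to $p$. Since $(\cos A)p$ vanishes at $X$,
\begin{equation}\label{twist}
2^{-N}\det\big(\delta_{jk}+e^{-2iV_j}U_{jk}\big)
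=ie^{-i\theta}\big((\sin A)p\big)(X).
\end{equation}
Let $\zeta(t)=(t-z)/(t-\bar z)$, so that $e^{-2iV_j}=\zeta(x_j)/\zeta(y_j)$.
Conjugation by the diagonal matrix with entries $\zeta(x_j)$ turns
$e^{-2iV_j}U_{jk}$ into
\[
U_{jk}\frac{\zeta(x_k)}{\zeta(y_j)}
=U_{jk}-2i\eta\,\frac{\sigma_jb_j}{y_j-z}\,\frac{a_k}{x_k-\bar z}.
\]
We now have a rank one perturbation of the singular matrix $1+U$. Hence the
left side of (\ref{twist}) equals
\[
-i\eta\sum_j\frac{\sigma_jb_jv_j}{y_j-z}\sum_k\frac{a_kv_k}{x_k-\bar z}
=i\eta\,Q(z)f_v(z)f_v(\bar z),
\]
where we used $\sigma v=-Ov$ and (\ref{pf1}). As $Q(z)=e^{-i\theta}|Q(z)|$,
this is (\ref{sin}).
\end{proof}

\section{The constant term and several arcs}
\subsection{Reduction to the flat model}
In this section we consider the ring and sharpen lemma \ref{compare}.

\begin{theorem}\label{thmB}
For every real $n>1$ there is a constant $\gamma_n$ with the following
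property. Fix $q$ and let $S=\bigcup_{i=1}^q(t_{2i-1},t_{2i}]$. If the lengths
of all the arcs and all the gaps tend to infinity, then in the $z$-basis
\begin{equation}\label{arcs}
H_n(S)=h_n|S|-\frac n{16(n-1)}\sum_{i<i'}(-1)^{i+i'}\log\ch{t_{i'}-t_i}L
+q\gamma_n+o(1).
\end{equation}
Moreover, in each of the two bases,
\begin{equation}\label{limit}
I_n(\ell,L)-\frac n{8(n-1)}\log\ch\ell L
\end{equation}
has a finite limit as $\min(\ell,L-\ell)\to\infty$.
\end{theorem}

For example, the mutual information of two separated arcs in the $z$-basis is
\[
\frac n{16(n-1)}\log\frac{\ch{t_3-t_1}L\ch{t_4-t_2}L}
{\ch{t_3-t_2}L\ch{t_4-t_1}L}+o(1),
\]
a function of the cross-ratio alone. We deduce the theorem from the following
proposition, which is proved in section \ref{ends}.

\begin{proposition}\label{flat}
Fix $m$. Let $T=\exp(\sum_e\kappa_e\tau_e)$, where $e$ runs over the edges
formed from the first $m$ and the last $m$ sites of $[1,\ell]$, and the
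$\kappa_e\ge0$ do not depend on $\ell$. Then $\lambda^{-\ell}\|Tu_\ell\|^n$
converges as $\ell\to\infty$.
\end{proposition}

\begin{proof}[Proof of theorem \ref{thmB}]
On the ring $J\ge J^0$. Let $w^{(m)}$ be obtained from $w_S$ by lowering $J$ to
$J^0$ on the $m$-deep edges. By (\ref{remove}) and (\ref{deep}),
$\|w^{(m)}\|=(1+O(m^{-\alpha}))\|w_S\|$. On the finitely many other edges
$J-J^0$ converges. The limit is $\sum_{r\ge d}J^0(r)$ on a single site of depth
$d$, and 0 on pairs. Thus, up to a factor $1+o(1)$, $\|w^{(m)}\|$ is the
product of the numbers $\|Tu_{\ell_i}\|$, with the same $T$ for all arcs. By
proposition \ref{flat}, $\lambda^{-|S|}\|w^{(m)}\|^n\to E_m^q$ for some $E_m$.
The $E_m$ increase with $m$, and they are positive and bounded by lemma
\ref{compare}. Letting $m\to\infty$ we find that
$\lambda^{-|S|}\|w_S\|^n\to E^q$ with $0<E<\infty$. On the ring
$\log O_{jj}=\log\frac2\pi+O(L^{-2})$. Now (\ref{arcs}) follows from
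(\ref{HTheta}), (\ref{Theta}) and (\ref{cut}).

The same argument applies to the whole ring, regarded as one block. The limit
of $J-J^0$ is then $J^0(d+d'-1)$ for two sites of depths $d,d'$ at opposite
ends, and 0 otherwise. Hence $H_n([1,L])-h_nL$ converges. Together with
(\ref{arcs}) for $q=1$ this proves that (\ref{limit}) converges in the
$z$-basis. In the $x$-basis we use the same two results for arcs of $\ell-1$
and $L-\ell-1$ walls and for all $L$ walls.
\end{proof}

\subsection{A renewal structure}
Let $\mu_\ell=u_\ell^n/Z_\ell$. This probability measure charges exactly the
even subsets of $[1,\ell]$. We regard $\mu_i\otimes\mu_{\ell-i}$ as a measure
on subsets of $[1,\ell]$, cut after the site $i$.

\begin{lemma}\label{renewal}
As $\Lambda\to\infty$, the total variation distance between $\mu_\ell$ and
\[
\frac1\Lambda\sum_{\Lambda<i\le2\Lambda}\mu_i\otimes\mu_{\ell-i}
\]
tends to $0$, uniformly in $\ell\ge5\Lambda$. Furthermore,
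$z_\ell=\lambda^{-\ell}Z_\ell$ has a positive limit.
\end{lemma}
\begin{proof}
A non-negative invertible matrix is an {\it inverse $M$-matrix} if the
off-diagonal entries of its inverse are $\le0$. We use the following theorem,
\cite{DMS}: if all entries of an inverse $M$-matrix are raised to the same real
power $n\ge1$, the result is again an inverse $M$-matrix.

Fix $X\subseteq[1,\ell]$. Let $P$ be the upper triangular matrix indexed by
$0,\dots,\ell$ with $P_{ii}=1$ and $P_{ik}=u_{k-i}((X\cap(i,k])-i)$ for $i<k$.
Split a current at all the bonds which are not crossed by any of its edges.
This gives $P=(1-R)^{-1}$, where $R_{ik}\ge0$ is the weight of the currents on
$(i,k]$ which contribute to $P_{ik}$ and have no such bond. By the theorem,
$(P_{ik}^n)=(1-R')^{-1}$ with a strictly upper triangular $R'\ge0$. Because the
matrices are triangular, $R'_{ik}$ depends only on $k-i$ and
$(X\cap(i,k])-i$. Thus
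\[
u_\ell(X)^n=\sum_{0=i_0<\dots<i_r=\ell}R'_{i_0i_1}\cdots R'_{i_{r-1}i_r}.
\]
Dividing the terms by $Z_\ell$ we get a joint law of $X$ and a set
$\Gamma=\{i_0,\dots,i_r\}$. The law of $X$ is $\mu_\ell$, and given $i\in\Gamma$
it is $\mu_i\otimes\mu_{\ell-i}$.

Summing over $X$ gives $z_\ell=\sum_{r=1}^\ell\pi_rz_{\ell-r}$ with $z_0=1$,
$\pi_r\ge0$ and $\pi_1>0$. Since $c\le z_\ell\le1$, we must have
$\sum_r\pi_r=1$. By the renewal theorem, \cite{Fe}, $z_\ell$ has a limit
$z_\infty$, and $z_\infty\ge c$. For $i<k$,
\[
\mathbb P[i\in\Gamma]=\frac{z_iz_{\ell-i}}{z_\ell},\qquad
\mathbb P[i,k\in\Gamma]=\frac{z_iz_{k-i}z_{\ell-k}}{z_\ell}.
\]
Hence the first two moments of
$|\Gamma\cap(\Lambda,2\Lambda]|/(\Lambda z_\infty)$ tend to 1, uniformly in
$\ell\ge5\Lambda$, and this variable tends to 1 in $L^2$. If we weight the
joint law with it, the marginal of $X$ becomes
\[
\frac1\Lambda\sum_{\Lambda<i\le2\Lambda}
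\frac{z_iz_{\ell-i}}{z_\ell z_\infty}\,\mu_i\otimes\mu_{\ell-i}.
\]
The ratios tend to 1 uniformly, and the lemma follows.
\end{proof}

\subsection{Independence of the two ends}\label{ends}
On even subsets of $[1,\ell]$ define $r^\ell_B=\tau_Bu_\ell/u_\ell$ and
$s_\ell=r^\ell_{\{1,\ell\}}$. Let $\ell>2m$, let $B$ be a subset of the first
$m$ sites, and let $B'$ be a subset of the last $m$ sites. Repeated use of
(\ref{finite}) gives
\begin{equation}\label{bounded}
r^\ell_{B\cup B'}\le C_m\ \text{ if $B,B'$ are even},\qquad
r^\ell_{B\cup B'}\le C_ms_\ell\ \text{ if $B,B'$ are odd}.
\end{equation}

\begin{lemma}\label{switch}
If $B$ and $B'$ are even, then
$|r^\ell_{B\cup B'}-r^\ell_Br^\ell_{B'}|\le C_ms_\ell^2$.
\end{lemma}
\begin{proof}
The switching lemma, \cite{GHS}, \cite{Ai}, says the following. Fix a
multigraph which has a subgraph whose set of odd vertices is $E$. Then the
total weight of the pairs of currents $(\omega,\omega')$ which add up to this
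multigraph and have $(\partial\omega,\partial\omega')=(X,X')$ is unchanged if
$(X,X')$ is replaced by $(X\triangle E,X'\triangle E)$.

Expand $u_\ell(X)u_\ell(X\triangle B\triangle B')$ and
$u_\ell(X\triangle B)u_\ell(X\triangle B')$ in pairs of currents. In both cases
$\partial(\omega+\omega')=B\cup B'$. Suppose that no component of
$\omega+\omega'$ meets both $B$ and $B'$. Then the components meeting $B$ allow
us to take $E=B$, so these terms agree in the two expansions. In all other
terms some $j\in B$ is connected to some $k\in B'$, and we can take
$E=\{j,k\}$. For given $j,k$ this bounds their sum, in either expansion, by a
product of two values $u_\ell(X\triangle E')$, where each $E'$ is odd at both
ends. Divide by $u_\ell(X)^2$ and use (\ref{bounded}).
\end{proof}

\begin{proof}[Proof of proposition \ref{flat}]
Let $\mathbf r^-_\ell$ be the vector of the $r^\ell_B$ with $B$ an even subset
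of the first $m$ sites, and let $\mathbf r^+_\ell$ be its mirror image at the
other end. Both are bounded, and under $\mu_\ell$ they have the same law
$\nu_\ell$. We claim that $\nu_\ell$ converges weakly to some $\nu$, and that
\begin{equation}\label{claim}
(\mathbf r_\ell^-,\mathbf r_\ell^+,s_\ell)\Rightarrow
\nu\otimes\nu\otimes\delta_0\qquad\text{under }\mu_\ell .
\end{equation}

Let $\ell\ge5\Lambda$. Choose $i$ uniformly in $(\Lambda,2\Lambda]$, and then
$X$ with the law $\mu_i\otimes\mu_{\ell-i}$. Quantities with the index $i$ or
$\ell-i$ are evaluated on the left or the right part of $X$. All limits in this
part of the proof are for $\Lambda\to\infty$ and are uniform in $\ell$. Put
$\hat u=u_i\otimes u_{\ell-i}$. Then $\hat u\le u_\ell$ and
$\|u_\ell\|\le C\|\hat u\|$. By H\"older's inequality and (\ref{dyadic}),
\[
\mathbb Es_i\le\frac C{\Lambda Z_\ell}\sum_Xu_\ell(X)^{n-1}
\sum_{\Lambda<i\le2\Lambda}\tau_1\tau_iu_\ell(X)\le C\Lambda^{-\alpha}.
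\]
The same bound holds for $s_{\ell-i}$, with $\tau_{i+1}\tau_\ell$ in place of
$\tau_1\tau_i$.

Fix $m'\ge m$. Let $u'$ be obtained from $u_\ell$ by deleting the edges across
the cut, except those with both ends among the $m'$ nearest sites on either
side. We apply (\ref{deep}) to the two blocks. The deleted edges which are not
$m'$-deep have total coupling $o(1)$. Hence
$\|u_\ell-u'\|\le(C(m')^{-\alpha}+o(1))\|\hat u\|$. Since $\tau_E$ is an
isometry, this gives, for every $i$ and every set $E$,
\begin{equation}\label{err}
\Big\|\frac{\tau_E(u_\ell-u')}{\hat u}\Big\|_{L^n(\mu_i\otimes\mu_{\ell-i})}
\le C(m')^{-\alpha}+o(1).
\end{equation}
We can write $u'=\sum c_{EE'}\,\tau_Eu_i\otimes\tau_{E'}u_{\ell-i}$. Here $E$
and $E'$ are sets of equal parity within $m'$ sites of the cut, and the
coefficients depend only on $m'$. Both parts of $X$ are even. For an even
subset $B$ of the first $m$ sites, only even $E,E'$ therefore contribute to
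$u'$ and $\tau_Bu'$, and only odd $E,E'$ contribute to $\tau_1\tau_\ell u'$.
By lemma \ref{switch} and (\ref{bounded}),
\[
|\tau_Bu'-r^i_Bu'|\le C_{m'}s_i^2\,\hat u,\qquad
\tau_1\tau_\ell u'\le C_{m'}s_is_{\ell-i}\,\hat u .
\]
Combine this with (\ref{err}), $r^i_B\le C_m$ and $u_\ell\ge\hat u$. Letting
first $\Lambda\to\infty$ and then $m'\to\infty$, we see that
$\mathbf r^-_\ell-\mathbf r^-_i$ and $s_\ell$ tend to 0 in probability. In the
same way, so does $\mathbf r^+_\ell-\mathbf r^+_{\ell-i}$.

By lemma \ref{renewal}, the law under $\mu_\ell$ of the triple in
(\ref{claim}) is thus within $o(1)$, in the bounded Lipschitz metric, of
\[
\frac1\Lambda\sum_{\Lambda<i\le2\Lambda}\nu_i\otimes\nu_{\ell-i}\otimes\delta_0 .
\]
The first marginal of this measure does not depend on $\ell$. Hence
$(\nu_\ell)$ is a Cauchy sequence and has a limit $\nu$. Inserting this in the
last display proves (\ref{claim}).

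Now write $T=T_0+\tau_1T_1+\tau_\ell T_2+\tau_1\tau_\ell T_3$, where each $T_k$
is a fixed non-negative combination of operators $\tau_{B\cup B'}$ with $B,B'$
even. By (\ref{bounded}), $T_ku_\ell\le Cu_\ell$, with $C$ depending on $T$.
By lemma \ref{renewal}, lemma \ref{switch} and (\ref{claim}), each of the four
numbers
\[
\lambda^{-\ell}\|T_ku_\ell\|^n
=z_\ell\,\mathbb E_{\mu_\ell}(T_ku_\ell/u_\ell)^n
\]
converges. Two of the four terms of $Tu_\ell$ live on even sets and the other
two on odd sets. To each pair we apply
$0\le(a+b)^n-a^n-b^n\le C(a^{n-1}b+ab^{n-1})$. After translating the summation
variable we get
\[
\Big|\|Tu_\ell\|^n-\sum_{k=0}^3\|T_ku_\ell\|^n\Big|
\le C\sum_Xu_\ell(X)^{n-1}\tau_1\tau_\ell u_\ell(X)
=CZ_\ell\,\mathbb E_{\mu_\ell}s_\ell .
\]
Finally $\mathbb E_{\mu_\ell}s_\ell^n=1$, and $s_\ell\to0$ in probability by
(\ref{claim}). As $n>1$, it follows that $\mathbb E_{\mu_\ell}s_\ell\to0$,
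which completes the proof.
\end{proof}

\end{document}
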